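\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{prediction}{Prediction}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\begin{document}
\title{The perceptron above capacity breaks replica symmetry\\ infinitely many times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the minimal number of errors of the spherical perceptron above its storage capacity is not given by any finite number of steps of replica symmetry breaking. This confirms the prediction of Whyte and Sherrington for the problem of Gardner and Derrida. We also determine where the stabilities of a nearly optimal classifier lie. The gap below the margin that is predicted in the physics literature is present if and only if the margin is nonnegative, and the density of stabilities then vanishes at its lower edge.
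\end{abstract}

\section{Introduction and main results}

\subsection{The Model and the Replica Predictions}

How well a linear threshold function can fit random data is one of the oldest questions in learning theory. When the data are too numerous to be fitted exactly, one has to choose which of them to give up, and this choice turns the problem into a mean field spin glass.

The standard model is due to Gardner and Derrida \cite{GD}. Fix a load $\alpha>0$ and a margin $\kappa\in\R$. Let $G_1,\dots,G_M$, with $M=\lfloor\alpha N\rfloor$, be independent standard Gaussian vectors in $\R^N$. For a unit vector $w$, the numbers $G_i\cdot w$ are called the stabilities, and we set
\[
H_N(w)=\#\{i\le M:\ G_i\cdot w<\kappa\},\qquad E_N=\min_{|w|=1}H_N(w).
\]
For $\kappa=0$, the number $E_N$ is the least training error of a halfspace on randomly labeled data. It is also the Tukey depth of the origin in a Gaussian sample.

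Let $Z$ be a standard normal variable and $\alpha_c(\kappa)=1/\E(\kappa-Z)_+^2$. For $\kappa\ge0$ this is the storage capacity: below it, $E_N=0$ with high probability \cite{Cover,ST}. Gardner and Derrida proposed a replica symmetric formula for $E_N/N$ above capacity. Bouten \cite{Bouten} found their solution to be unstable. Solutions with one step of replica symmetry breaking (RSB) were computed in \cite{ET,MEZ}. Whyte and Sherrington \cite{WS} computed a second step and argued, within the replica method, that every finite step solution is unstable. Gy\"orgyi and Reimann \cite{GR,Gy} then developed the continuous scheme and solved it numerically. These works lead to the following picture.

\begin{prediction}[Whyte--Sherrington, Gy\"orgyi--Reimann]
Above capacity, no finite number of RSB steps gives the limit of $E_N/N$. The stabilities of an optimal vector avoid an interval $(\kappa-\Delta,\kappa)$. Their density vanishes at $\kappa-\Delta$, although it jumps there in every finite step approximation.
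\end{prediction}

To make this precise, we introduce the Parisi functional of the model. It will be useful to allow other losses. Let $\cV$ be the class of bounded right-continuous functions $V$ such that $V(x)+Kx$ is nondecreasing for some $K\ge0$. These functions are upper semicontinuous. Put
\[
GSE_N(V)=\frac1N\max_{|w|=1}\sum_{i\le M}V(G_i\cdot w-\kappa),\qquad
V_c(x)=\sup_y\Bigl(V(y)-\frac{(y-x)^2}{2c}\Bigr).
\]
Counting errors corresponds to $U=-\one_{(-\infty,0)}$. In this case $U_c(x)=-\min(1,x_-^2/2c)$, where $x_-=\max(-x,0)$.

Let $\cU$ be the set of pairs $\nu=(\gamma,c)\ne(0,0)$, where $c\ge0$ and $\gamma:[0,1)\to[0,\infty)$ is nondecreasing, right-continuous and integrable. Write
\[
L(t)=c+\int_t^1\gamma(r)\,dr,\qquad S(t)=\int_t^1\frac{dr}{L(r)}.
\]
Let $B$ be a standard Brownian motion. For $c>0$, define
\begin{equation}\label{Psi}
\Psi^V_\nu(t,x)=\sup_u\E\Bigl[V_c\Bigl(x+B_1-B_t+\int_t^1\gamma u\,dr\Bigr)-\frac12\int_t^1\gamma u^2dr\Bigr],
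\end{equation}
where $u$ ranges over progressively measurable processes of finite expected cost. For $c=0$, we take the decreasing limit as $c\downarrow0$. The functionals at zero and at positive temperature are
\begin{align*}
\cP^V(\nu)&=\alpha\Psi^V_\nu(0,-\kappa)+\frac12S(0),\\
\cP^V_\beta(\gamma)&=\alpha\Psi^V_{(\gamma,0)}(0,-\kappa)+\frac12\int_0^1\Bigl(\frac1{\int_t^1\gamma}-\frac1{\beta(1-t)}\Bigr)dt\qquad(\gamma\le\beta).
\end{align*}
We omit the superscript when $V=U$.

The Parisi formula for the free energy was conjectured in \cite{GR,MZ} and proved in 2026; see \cite{OAI,AL,FS,CM}. We use it in the form of \cite[Theorem 1.1]{OAI}, whose order parameter is $\gamma/\beta$. \emph{For every bounded continuous $V$ and every $\beta>0$,}
\begin{equation}\label{free}
\frac1{\beta N}\log\int\exp\Bigl(\beta\sum_{i\le M}V(G_i\cdot w-\kappa)\Bigr)dw\ \longrightarrow\ F_\beta(V):=\inf_{\gamma\le\beta}\cP^V_\beta(\gamma)
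\end{equation}
\emph{in probability, where $dw$ is the uniform probability measure on the sphere.} In \cite{OAI}, $\Psi^V_{(\gamma,0)}$ is given by \eqref{Psi} with $V$ in place of $V_c$. We invoke the result only for Lipschitz $V$, for which the two definitions agree because $V_c\to V$ uniformly. It has the following consequence.

\begin{proposition}\label{formula}
For every $V\in\cV$, the limit \eqref{free} holds, and in probability
\[
\lim_{N\to\infty}GSE_N(V)=\lim_{\beta\to\infty}F_\beta(V)=\inf_{\nu\in\cU}\cP^V(\nu).
\]
\end{proposition}

This form of the zero temperature formula was proposed by Montanari and Zhou \cite{MZ}; for $\kappa=0$, see also \cite{MBBDN,Xie}. We claim no priority for it. A proof along the lines of \cite{AC17,CS} is included in the appendix. Our subject is the structure of its minimizers.

\subsection{Main Results}

Let $\cU_k$ consist of the pairs in $\cU$ for which $\gamma$ is a sum of at most $k$ functions of the form $m\one_{[q,1)}$. Set
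\[
e=-\inf_{\cU}\cP=\lim_{N\to\infty}\frac{E_N}N,\qquad e_k=-\inf_{\cU_k}\cP .
\]
Thus $e_0$ is the Gardner--Derrida value and $e_k$ is the $k$-RSB value. Since
\[
\cP(0,c)=\frac1{2c}\Bigl(1-\alpha\,\E\min\bigl(2c,(\kappa-Z)_+^2\bigr)\Bigr),
\]
we have $e\ge e_0>0$ whenever $\alpha>\alpha_c(\kappa)$. We say that the model is above capacity if $e>0$. For $\kappa\geq 0$, this is exactly the range $\alpha>\alpha_c(\kappa)$. Our first result establishes the first half of the prediction.

\begin{theorem}\label{main}
Let $\alpha>0$ and $\kappa\in\R$ be such that $e>0$. Then $\cP$ has a minimizer, and $\gamma$ is unbounded for every minimizer $(\gamma,c)$. In particular, the support of $\gamma(dt)$ is infinite. Moreover, $e_k<e$ for all $k$, $e_k\to e$, and $e_k<e_{k+1}$ whenever $e_k>0$.
\end{theorem}

\begin{remark}
The proof applies without change to any $V\in\cV$ such that $V(y)-y^2/2c$ is concave for no $c>0$, provided that $\inf\cP^V<\alpha\sup V$. This includes every loss in $\cV$ that has a jump, as well as the ramp loss. We do not prove that the support of $\gamma(dt)$ contains an interval. For the Sherrington--Kirkpatrick model, that stronger property was recently obtained in \cite{Lop,HBC}.
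\end{remark}

\begin{remark}
Stojnic \cite{Sto} proved that the Gardner--Derrida formula is a rigorous bound, and improved on it for a range of parameters by evaluating a second bound numerically. Aronow and Lopatto \cite{AL} study capacity, jamming and full RSB for the perceptron with negative margin. To our knowledge, the possibility that some finite number of steps gives the minimal number of errors had not been excluded for any $\alpha$ and $\kappa$ above capacity.
\end{remark}

\begin{remark}
For $\kappa=0$, the ReLU layer $x\mapsto((G_i\cdot x)_+)_{i\le M}$ is injective, up to a null event, exactly when $E_N\ge N$ \cite{MBBDN}. Its injectivity threshold, studied in \cite{MBBDN,Xie}, is the solution of $e=1$. Each $e_k$ is convex in $\alpha$, zero for $\alpha\le2$ and positive for $\alpha>2$. Theorem \ref{main} therefore shows that the $k$-RSB thresholds, defined by $e_k=1$, decrease strictly to the true one. None of them is exact.
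\end{remark}

Our second result concerns the classifiers themselves. Let $w_N$ be any random unit vectors such that $(H_N(w_N)-E_N)/N\to0$ in probability, and let
\[
\mu_N(I)=\frac1N\#\{i\le M:\ G_i\cdot w_N\in I\}.
\]

\begin{theorem}\label{stab}
Suppose that $e>0$. All minimizers of $\cP$ have the same $c$, and $\Delta=\sqrt{2c}$ has the following properties.
\begin{enumerate}
\item[$(i)$] $\Delta>0$ if and only if $\kappa\ge0$.
\item[$(ii)$] Let $\kappa\ge0$ and $\theta>0$. There is a constant $C$ such that, for each small $\delta>0$,
\[
\lim_{N\to\infty}\PP\Bigl(\mu_N\bigl([\kappa-\Delta-\delta,\kappa)\bigr)\le C\delta^{2-\theta}\Bigr)=1.
\]
In particular, $\mu_N([\kappa-\Delta,\kappa))\to0$ in probability.
\item[$(iii)$] For each nonempty open interval $I$ disjoint from $[\kappa-\Delta,\kappa]$, there is $\eta>0$ such that $\PP(\mu_N(I)\ge\eta)\to1$.
\end{enumerate}
\end{theorem}

The second half of the prediction thus holds for $\kappa\ge0$. For instance, if $\alpha>2$, a halfspace through the origin that contains the fewest sample points has, just inside its boundary, a slab of fixed width with only $o(N)$ points. For $\kappa<0$ there is no gap, although every finite step approximation has one. Part $(ii)$ is only an upper bound, and we do not determine the exact rate at which the density vanishes.

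Finally, Theorem \ref{main} has a counterpart at positive temperature.

\begin{theorem}\label{temp}
Suppose that $e>0$. For every $k$ there is $\beta_k$ such that, for $\beta>\beta_k$, no $\gamma$ with $(\gamma,0)\in\cU_k$ minimizes $\cP_\beta$.
\end{theorem}

\subsection{Our Approach}

The idea behind Theorem \ref{main} is due to Auffinger, Chen and Zeng \cite{ACZ}. For the mixed $p$-spin model, they showed that an extra jump of $\gamma$ near $1$ lowers the Parisi functional, because the boundary condition $|x|$ has a corner. Our boundary condition $U_c$ has a corner at $-\sqrt{2c}$, the point at which storing a pattern costs as much as giving it up. This is also the source of the instability found in \cite{Bouten,WS}. We take the mass of the new jump out of $c$, so that the first order terms cancel, and we replace the explicit Gaussian computations of \cite{ACZ} by an inequality between controls. The same inequality, with a jump of diverging height, gives Theorem \ref{stab}$(ii)$.

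Theorem \ref{stab}$(i)$ needs another argument, since $c$ may tend to zero as steps are added. We pass to variables in which the value function of the hard constraint is monotone in the order parameter. If $\kappa\ge0$ and $c=0$, truncating the order parameter then gains more at the margin than it loses at the corner. If $\kappa<0$ and $c>0$, a large jump lowers the functional once again.

\section{Lowering the functional by a jump near 1}

Let $\nu=(\gamma,c)$ with $c>0$. For $m>0$ and $\eps\in(0,1)$ with $m\eps\le c/2$, define $\tilde\nu=(\tilde\gamma,\tilde c)$ by
\begin{equation}\label{pert}
\tilde\gamma=\gamma+m\one_{[1-\eps,1)},\qquad\tilde c=c-m\eps.
\end{equation}
This section proves two estimates on this perturbation. From now on, $C$ denotes a positive constant that may change from line to line.

\begin{theorem}\label{lower}
Let $V\in\cV$ and $m=1$. Suppose that $\int_0^1\gamma^2<\infty$ and that $V(y)-y^2/2c$ is not concave. Then $\cP^V(\tilde\nu)<\cP^V(\nu)$ for all small $\eps$.
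\end{theorem}

\begin{theorem}\label{edge}
Let $\Delta=\sqrt{2c}$ and $\theta\in(0,1/2)$. There is $C$ such that, for all small $\delta>0$, the function $V=U+\delta^2\one_{[-\Delta-\delta,0)}$ satisfies
$\inf\cP^V\le\cP(\nu)+C\delta^{4-2\theta}$.
\end{theorem}

\subsection{Control representation of $\cP$}

For $c>0$, we treat the supremum in $V_c$ as one last control $v$, measurable at time $1$. Then $\Psi^V_\nu(0,-\kappa)$ is the supremum of
\[
J^V_\nu(u,v)=\E\Bigl[V(X_1+cv)-\frac12\int_0^1\gamma u^2dt-\frac c2v^2\Bigr],\qquad X_t=-\kappa+B_t+\int_0^t\gamma u\,dr.
\]
An optimal choice is $v=v(X_1)$. Here $v(x)=(y(x)-x)/c$, and $y(x)$ is the largest maximizer in the definition of $V_c(x)$. The function $y$ is nondecreasing.

If the terminal function in \eqref{Psi} is $K$-Lipschitz, we may assume that $|u|\le K$. Indeed, replacing $u$ by its truncation $\bar u$ at $\pm K$ loses at most $K\int\gamma|u-\bar u|$ in the terminal value and saves at least this much in cost. Consequently the value is Lipschitz in $\gamma\in L^1$.

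We use two standard facts about such control problems; see \cite{AC15,JT}. First, if $\gamma$ is a step function and $c>0$, then $\Psi=\Psi^V_\nu$ is the Cole--Hopf solution of
\[
\partial_t\Psi+\tfrac12\bigl(\partial_{xx}\Psi+\gamma(\partial_x\Psi)^2\bigr)=0,\qquad\Psi(1,\cdot)=V_c,
\]
and It\^o's formula shows that $u_t=\partial_x\Psi(t,X_t)$ is optimal. No convexity is needed for this. Second, dynamic programming holds: $\Psi(0,\cdot)$ is the value of the problem on $[0,t]$ with terminal function $\Psi(t,\cdot)$. This extends to all $\nu\in\cU$ by approximation.

We write $\nu_n\to\nu$ if $L_n(t)\to L(t)$ for every $t\in[0,1)$. The next lemma is proved in the appendix.

\begin{lemma}\label{basic}
Let $V\in\cV$, $\omega=\sup V-\inf V$, $\nu\in\cU$ and $t<1$.
\begin{enumerate}
\item[$(a)$] $\Psi^V_\nu(t,x)+x^2/2L(t)$ is convex in $x$, and $\Psi^V_\nu(t,\cdot)$ is $\sqrt{2\omega/L(t)}$-Lipschitz. Likewise, $V_c$ is $\sqrt{2\omega/c}$-Lipschitz for $c>0$.
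\item[$(b)$] $V_{L(t)}-S(t)/2\le\Psi^V_\nu(t,\cdot)\le V_{L(t)}+\sqrt{2\omega S(t)}$.
\item[$(c)$] If $\nu_n\to\nu$, then $\Psi^V_{\nu_n}(0,x)\to\Psi^V_\nu(0,x)$. If $L_n(0)\to\infty$, then $\Psi^V_{\nu_n}(0,x)\to\sup V$.
\item[$(d)$] If $L_n(0)$ stays in a compact subset of $(0,\infty)$, then $(\nu_n)$ has a subsequence converging in $\cU$. Each $\cU_k$ is closed.
\end{enumerate}
\end{lemma}

We will also change measure several times. Suppose that $\QQ$ is obtained from $\PP$ by a Girsanov change of drift $b$, with $\int b^2\le\Lambda$ almost surely. All positive and negative moments of $d\QQ/d\PP$ are then bounded in terms of $\Lambda$. By H\"older's inequality, for $q>1$ and any random variable $0\le f\le1$,
\begin{equation}\label{gir}
(\E_\QQ f)^q\le C\,\E_\PP f\quad\text{and}\quad(\E_\PP f)^q\le C\,\E_\QQ f,\qquad C=C(q,\Lambda).
\end{equation}

\subsection{An auxiliary lemma}

\begin{lemma}\label{transfer}
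The perturbation \eqref{pert} satisfies $\tilde S(0)\le S(0)+m\eps^2/c^2$. For every $V\in\cV$ and every control $(u,v)$ for $\tilde\nu$,
\[
\Psi^V_\nu(0,-\kappa)\ge J^V_{\tilde\nu}(u,v)+\frac m4\int_{1-\eps}^1\E(u_t-v)^2dt.
\]
\end{lemma}

\begin{proof}
The first claim follows from $\tilde L(t)=L(t)-m(t-1+\eps)_+$, $L\geq c$ and $\tilde L\ge c/2$. For the second, set $u_1=v$. Let $\pi$ be the probability measure with density $m/c$ on $[1-\eps,1)$ and mass $\tilde c/c$ at $1$, and let $v'=\int u\,d\pi$. The control $(u,v')$ for $\nu$ reaches the same final point as the control $(u,v)$ for $\tilde\nu$. Its cost is smaller by
\[
\frac c2\Bigl(\int u^2d\pi-v'^2\Bigr)=\frac c4\iint(u_r-u_t)^2\pi(dr)\pi(dt)\ge\frac{m\tilde c}{2c}\int_{1-\eps}^1(u_t-v)^2dt.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{lower} and \ref{edge}}

\begin{proof}[\bf Proof of Theorem \ref{lower}]
Constants in this proof do not depend on $\eps$. At some point, $V(y)-y^2/2c$ lies strictly below one of its chords. By upper semicontinuity, the same holds for $V(y)-y^2/2\tilde c$ at every point of a fixed open interval $I$, for all small $\eps$. Let $4d$ be the length of $I$.

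Let $y(x)$ and $v(x)$ be defined with $\tilde c$. Then $y(x)$ never lies in $I$. Since $y$ is nondecreasing and $|y(x)-x|\le\sqrt{2c\omega}$, it jumps over $I$ at a point $x_\eps$ with $|x_\eps|\le C$. The values of $v$ on $(x_\eps,x_\eps+d)$ exceed those on $(x_\eps-d,x_\eps)$ by at least $2d/c$. Hence any given real number is at distance at least $d/c$ from all values of $v$ on one of these two intervals.

Take any control $u$ for $\tilde\nu$ with $|u|\le\sqrt{4\omega/c}$, and let $v=v(X_1)$. Let $\QQ$ be the measure under which $X$ is a Brownian motion in the filtration of $B$. Fix $t\in[1-\eps,1)$. The event $|X_t-x_\eps|\le\sqrt{1-t}$ has $\QQ$-probability at least $\sqrt{1-t}/C$. On this event, conditionally on the past at time $t$, each of the two intervals contains $X_1$ with probability at least $1/C$. Since $u_t$ is known at time $t$,
\[
\QQ\bigl(|u_t-v|\ge d/c\bigr)\ge\sqrt{1-t}/C.
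\]
As $\int\tilde\gamma^2u^2\le C$, we may apply \eqref{gir} with $q=3/2$ to get $\E(u_t-v)^2\ge(1-t)^{3/4}/C$. Taking the supremum over $u$ in Lemma \ref{transfer} yields
\[
\cP^V(\tilde\nu)\le\cP^V(\nu)-\eps^{7/4}/C+\eps^2/2c^2,
\]
which proves the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{edge}]
Take $\eps=\delta^2$ and $m=\eps^{-\theta}$, so that $m\eps\le\delta$. By the first claim of Lemma \ref{transfer}, it is enough to show that
\begin{equation}\label{edgegoal}
\Psi^V_{\tilde\nu}(0,-\kappa)\le\Psi^U_\nu(0,-\kappa)+C\eps^2.
\end{equation}
We prove this with $\gamma$ replaced by any nondecreasing step function between $0$ and $\gamma$. The constants and the range of $\delta$ will not depend on that function, so \eqref{edgegoal} follows by approximation.

Let $u_t=\partial_x\Psi^V_{\tilde\nu}(t,X_t)$ and $v=v(X_1)$ be the optimal controls for $V$ and $\tilde\nu$. We have
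\[
V_{\tilde c}(x)=\max\Bigl(-1,\ -1+\eps-\frac{(x+\Delta+\delta)_-^2}{2\tilde c},\ -\frac{x_-^2}{2\tilde c}\Bigr).
\]
Hence there is a constant $R$ such that $v(x)=0$ for $x<-\Delta-R\delta$ and $v(x)=x_-/\tilde c$ for $x>-\Delta+R\delta$. In both cases $V(y(x))=U(y(x))$. With $p=\PP(|X_1+\Delta|\le R\delta)$, it follows that
\begin{equation}\label{edge1}
\Psi^V_{\tilde\nu}(0,-\kappa)\le J^U_{\tilde\nu}(u,v)+\eps p.
\end{equation}

Let $X^\pm$ solve the same equation as $X$, driven by $B_t\pm12R\delta^{-1}(t-1+\eps/2)_+$. This shift has total size $6R\delta$ and squared Cameron--Martin norm $72R^2$. By Lemma \ref{basic}$(a)$, the drift is bounded by $C\tilde\gamma$, and its derivative in $x$ is at least $-\tilde\gamma/\tilde L$. Therefore
\[
6R\delta\,\frac{\tilde c}{\tilde L(1-\eps)}\le\pm(X_1^\pm-X_1)\le6R\delta+C\int_{1-\eps}^1\tilde\gamma .
\]
For small $\delta$, the left side is at least $3R\delta$ and the right side is at most $\Delta/4$. On the event $|X_1+\Delta|\le R\delta$, we thus have $v(X_1^-)=0$ and $v(X_1^+)\ge\Delta/2c$.

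Fix $t\le1-\eps/2$. For one of the two signs, $|u_t-v(X_1^\pm)|\ge\Delta/4c$ with probability at least $p/2$. The shifts do not change $u_t$, so \eqref{gir} gives $\E(u_t-v)^2\ge p^{1+\theta}/C$. By \eqref{edge1} and Lemma \ref{transfer} applied to $U$,
\[
\Psi^V_{\tilde\nu}(0,-\kappa)\le\Psi^U_\nu(0,-\kappa)+\eps p\bigl(1-(p/\eps)^\theta/C\bigr).
\]
The last term is positive only if $p\le C^{1/\theta}\eps$. This proves \eqref{edgegoal}.
\end{proof}

\section{Deciding whether the gap is open}

In this section $V=U$, and we prove the following result.

\begin{theorem}\label{sign}
Let $(\gamma,c)$ be a minimizer of $\cP$. Then $c>0$ if $\kappa\ge0$, and $c=0$ if $\kappa<0$.
\end{theorem}

\subsection{A change of variables}

Let $\nu\in\cU$ with $A:=S(0)<\infty$. Introduce the time $s=\int_0^tdr/L(r)\in[0,A)$, and put $g(s)=\gamma(t)$ and $\ell(s)=\int_0^sg$. Then
\[
L(t)=L(0)e^{-\ell(s)},\qquad\frac1{L(0)}=\int_0^Ae^{-\ell(s)}ds.
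\]
Conversely, these formulas and $dt=L\,ds$ associate an element of $\cU$, with $S(0)=A$, to each nondecreasing right-continuous $g:[0,A)\to[0,\infty)$. Note that
\[
c>0\iff\ell(A)<\infty.
\]
We keep $A$ fixed and regard $\cP$ as a function of $g$. With $\psi_g(s,y)=\Psi_\nu(t,\sqrt{L(t)}\,y)$,
\begin{equation}\label{Pg}
\cP(g)=\alpha\psi_g(0,y_g)+\frac A2,\qquad y_g=-\kappa\Bigl(\int_0^Ae^{-\ell(s)}ds\Bigr)^{1/2}.
\end{equation}
In particular $|y_g|\le|\kappa|\sqrt A$. The step functions $g_n=\min(2^n,2^{-n}\lfloor2^ng\rfloor)$ increase to $g$, and the associated pairs converge to $\nu$. By Lemma \ref{basic}$(c)$,
\begin{equation}\label{approx}
\cP(g_n)\to\cP(g).
\end{equation}

Now let $g$ be a step function, and let primes denote derivatives in $y$. Then $\psi_g$ solves
\begin{equation}\label{pde}
\partial_sf+\frac12f''+\frac g2f'(f'+y)=0
\end{equation}
with $f(A,\cdot)=\max(\Theta,-1)$, where $\Theta(y)=-y_-^2/2$. On an interval $[s,s+r)$ where $g=m>0$, the Cole--Hopf formula reads
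\begin{equation}\label{CH}
f(s,y)=\frac1m\log\E\exp\Bigl(mf\Bigl(s+r,\ e^{mr/2}y+\sqrt{(e^{mr}-1)/m}\,Z\Bigr)\Bigr).
\end{equation}
Let $\varphi_g$ be the solution with terminal value $\Theta$. It is the value function of the hard constraint, in which $V=0$ on $[0,\infty)$ and $V=-\infty$ elsewhere.

For a solution $f$ of \eqref{pde}, we call $dY=g(f'(s,Y)+Y/2)\,ds+dW$ the $f$-diffusion, where $W$ is a Brownian motion. Suppose that $f$ and $\tilde f$ solve \eqref{pde} with coefficients $g$ and $\tilde g$. Subtracting the equations, we see that along the $\tilde f$-diffusion the process $(f-\tilde f)(s,Y_s)$ has drift
\begin{equation}\label{drift}
-\frac{\tilde g}2(f'-\tilde f')^2-\frac{g-\tilde g}2f'(f'+Y).
\end{equation}

\subsection{Some estimates for step functions}

\begin{lemma}\label{props}
Let $g$ be a nondecreasing step function. Write $\psi=\psi_g(s,\cdot)$, $\varphi=\varphi_g(s,\cdot)$ and $\tau=A-s>0$.
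\begin{enumerate}
\item[$(a)$] We have $\psi''\ge-1$, $0\le\psi'\le\sqrt2$ and $-\tau/2\le\psi-\max(\Theta,-1)\le\sqrt{2\tau}$. Also $-1\le\varphi''\le0$, $\varphi'\ge y_-$ and $\Theta-\tau/2\le\varphi\le\Theta$.
\item[$(b)$] $\psi\ge\max(\varphi,-1)$. If $g(s)\ge m>0$, then $\psi\le\max(\varphi,-1)+m^{-1}e^{-m|\varphi+1|}$.
\item[$(c)$] Let $0\le\tilde g\le g$ be a step function on $[s,A)$, and let $Y$ be the $\varphi_{\tilde g}$-diffusion with $Y_s=y$. Then
\[
(\varphi_g-\varphi_{\tilde g})(s,y)\ge\frac12\E\int_s^A(g-\tilde g)\,\varphi_g'(\varphi_g'+Y)\,dr,
\]
and the integrand is nonnegative.
\item[$(d)$] Both $\psi'$ and $\varphi'$ are at most $y_-+\min\bigl(\sqrt\tau,\sqrt{2/g(s)}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Both functions are nondecreasing, because their terminal values are. The other claims on $\psi$ restate Lemma \ref{basic}$(a,b)$. The proof of that lemma also gives $\varphi''\ge-1$, $\varphi\ge\Theta-\tau/2$ and, by Jensen's inequality, $\varphi\le\Theta$. The payoff in \eqref{Psi} is jointly concave in $(x,u)$ for the hard constraint, so $\varphi$ is concave. Finally, $\varphi+y^2/2$ is convex and bounded on $(-\infty,0]$. It is therefore nondecreasing, which means that $\varphi'\ge-y$.

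$(b)$ The lower bound follows by comparing terminal values. The inequality $e^{m\psi}\le e^{m\varphi}+e^{-m}$ holds at time $A$. By Minkowski's inequality, it is preserved by each step \eqref{CH} whose coefficient is at least $m$. This gives the upper bound.

$(c)$ This follows from \eqref{drift} and $\varphi'\ge y_-$.

$(d)$ Let $f$ be $\psi$ or $\varphi$. From $f\le0$ and $f''\ge-1$ we get $f'\le\sqrt{-2f}$. Hence $\sqrt{-2f}$ is nonincreasing and $1$-Lipschitz, and
\[
f'(y)\le y_-+\sqrt{-2f(0)}\le y_-+\sqrt{-2\varphi(0)}.
\]
By $(a)$, $-2\varphi(0)\le\tau$. By $(c)$ with $\tilde g\equiv g(s)$ and by \eqref{CH}, $\varphi(0)\ge-(\log2)/g(s)$.
\end{proof}

\begin{lemma}\label{anti}
Let $g$ be a nondecreasing step function with $g(A/2)\le K$, and let $Y$ be the $\psi_g$-diffusion started at time $0$. For $s\in[A/2,A)$ and any interval $I$,
\[
\PP(Y_s\in I)\le C\bigl(e^{\ell(s)/2}|I|\bigr)^{7/8},\qquad C=C(A,K).
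\]
\end{lemma}

\begin{proof}
On $[0,A/2]$, the drift differs by a bounded amount from that of the Gaussian process $dY=gY\,ds/2+dW$, whose variance at time $A/2$ is at least $A/2$. By \eqref{gir}, $\PP(Y_{A/2}\in I)\le C|I|^{7/8}$. Now condition on the increments of $W$ after time $A/2$. Since $\psi_g''\ge-1$, the map $Y_{A/2}\mapsto Y_s$ has derivative at least $e^{-\ell(s)/2}$. The preimage of $I$ is thus an interval of length at most $e^{\ell(s)/2}|I|$.
\end{proof}

\subsection{Proof of Theorem \ref{sign} for $\kappa\ge0$}

Suppose that $g$ is a minimizer with $\ell(A)=\infty$. Let $m$ range over large powers of $2$, and set
\[
s_m=\inf\{s:g(s)\ge m\},\qquad T_m=A-s_m,\qquad\lambda_m=\int_0^A\min(g,m)=\ell(s_m)+mT_m.
\]
Define $r_m<s_m$ by $\ell(s_m)-\ell(r_m)=2$. Then $r_m\to A$, $g(r_m)\to\infty$ and $g(r_m)\le m$. We will prove that
\begin{equation}\label{key}
\min(1,mT_{2m})^{8/3}\le Cm^{-1/12}\exp\bigl(C\lambda_m-g(r_m)/C\bigr).
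\end{equation}
Constants in this subsection depend on neither $m$ nor $n$.

\medskip\noindent{\it Step 1: truncation.}
Take $n$ so large that $2^n\ge2m$ and $\int_{r_m}^{s_m}g_n\ge1$. Let $\tilde g=\min(g_n,m)$ and $\bar g=\min(g_n,2m)$, and write $\tilde\psi,\tilde\varphi,\bar\varphi$ for the corresponding solutions. Let $Y$ start at $y_{\tilde g}$, follow the $\tilde\psi$-diffusion up to time $s_m$, and follow the $\tilde\varphi$-diffusion afterwards.

Since $\kappa\ge0$, we have $y_{\tilde g}\le y_{g_n}$. Since $g_n=\tilde g$ on $[0,s_m)$, \eqref{Pg} and \eqref{drift} give
\[
\frac{\cP(g_n)-\cP(\tilde g)}\alpha\ge(\psi_{g_n}-\tilde\psi)(0,y_{\tilde g})\ge\E(\psi_{g_n}-\tilde\psi)(s_m,Y_{s_m}).
\]
By Lemma \ref{props}, $\psi_{g_n}\ge\max(\bar\varphi,-1)$, $\bar\varphi\ge\tilde\varphi$, and $\tilde\varphi(s_m,y)\ge-1$ for $y\ge-1$. Using the upper bound of Lemma \ref{props}$(b)$ for $\tilde\psi$, we see that the right side is at least $\mathrm I-\mathrm{II}$, where
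\[
\mathrm I=\E\bigl[(\bar\varphi-\tilde\varphi)(s_m,Y_{s_m})\one_{\{Y_{s_m}\ge-1\}}\bigr],\qquad
\mathrm{II}=\frac1m\E e^{-m|\tilde\varphi(s_m,Y_{s_m})+1|}.
\]

\medskip\noindent{\it Step 2: the gain at the margin.}
Let $\tau=\min(T_{2m},1/m)$ and $s\in[A-\tau,A)$. Then $\bar g=2m$ and $\tilde g=m$ on $[s,A)$. Put
\[
h=2m(A-s)\le2,\qquad z=\frac{y}{\sqrt{A-s}},\qquad\zeta=e^{h/2}z+\sqrt{(e^h-1)/h}\,Z.
\]
Let $\langle\cdot\rangle$ be the expectation tilted by $e^{h\Theta(\zeta)}$. By \eqref{CH}, $\bar\varphi'=\sqrt{A-s}\,e^{h/2}\langle\zeta_-\rangle$. Gaussian integration by parts gives $\langle\zeta_+\rangle=e^{h/2}z+e^h\langle\zeta_-\rangle$. Since the variance of $\zeta$ lies in $[1,4]$,
\begin{equation}\label{layer}
\bar\varphi'(\bar\varphi'+y)=(A-s)\langle\zeta_-\rangle\langle\zeta_+\rangle\ge(A-s)/C\qquad\text{for }|z|\le10.
\end{equation}

We next bound from below the probability of $\Omega_s=\{Y_{s_m}\ge-1,\ |Y_s|\le10\sqrt{A-s}\}$. Let $\QQ$ be the law of the process with the same starting point and with drift $-((A-r)^{-1}+\tilde g(r))Y_r$. The function $\sigma(r)=\E_\QQ Y_r^2$ satisfies
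\[
\dot\sigma=1-2\bigl((A-r)^{-1}+\tilde g\bigr)\sigma,\qquad\text{so that}\qquad\sigma(r)\le(A-r)+\frac{y_{\tilde g}^2}{A^2}(A-r)^2.
\]
Chebyshev's inequality gives $\QQ(\Omega_s)\ge9/10$ for large $m$. Moreover, $2\tilde g^2\sigma\le\tilde g(1-\dot\sigma)$ and $\sigma\le C(A-r)$. Integrating by parts,
\[
2\int_0^A\tilde g^2\sigma\,dr\le\lambda_m+\tilde g(0)\sigma(0)+\int_{(0,A)}\sigma\,d\tilde g\le C\lambda_m.
\]
By Lemma \ref{props}$(d)$, the drifts under $\PP$ and $\QQ$ differ by at most $|Y|/(A-r)+3\tilde g|Y|+\sqrt{2\tilde g}$. Using $(a+b)^2\le\frac65a^2+6b^2$, we find that the relative entropy $\mathcal H$ of $\QQ$ with respect to $\PP$ on $[0,s]$ satisfies
\[
\mathcal H\le\frac35\int_0^s\frac{\sigma\,dr}{(A-r)^2}+C\int_0^A(\tilde g^2\sigma+\tilde g)\,dr\le\frac35\log\frac1{A-s}+C+C\lambda_m.
\]
The entropy inequality $\QQ(\Omega_s)\log(1/\PP(\Omega_s))\le\mathcal H+\log2$ now gives
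\[
\PP(\Omega_s)\ge e^{-C\lambda_m}(A-s)^{2/3}/C.
\]
Combining this with Lemma \ref{props}$(c)$, the Markov property and \eqref{layer}, we obtain
\begin{equation}\label{gain}
\mathrm I\ge\frac mC\int_{A-\tau}^A(A-s)\PP(\Omega_s)\,ds\ge\frac1Ce^{-C\lambda_m}(m\tau)^{8/3}m^{-5/3}.
\end{equation}

\medskip\noindent{\it Step 3: the loss at the corner.}
Let $\delta_0=10^{-3}$. For $\delta\le\delta_0$, put $I_\delta=\{y:|\tilde\varphi(s_m,y)+1|\le\delta\}$. By Lemma \ref{props}$(a)$, for large $m$ this is an interval of length at most $2\delta$, all of whose points are within $2\delta_0$ of $-\sqrt2$. We claim that
\begin{equation}\label{rare}
\PP(Y_{s_m}\in I_{\delta_0})\le4e^{-g(r_m)/C}.
\end{equation}
Let $k(s)=\int_{r_m}^s\tilde g$ and $D=\frac12\int_{r_m}^{s_m}\tilde g\,\tilde\psi'^2ds$. By It\^o's formula,
\begin{align*}
\tilde\psi(s_m,Y_{s_m})&=\tilde\psi(r_m,Y_{r_m})+D+\int_{r_m}^{s_m}\tilde\psi'\,dW,\\
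e^{-k(s_m)/2}Y_{s_m}&=Y_{r_m}+\int_{r_m}^{s_m}e^{-k/2}\tilde g\,\tilde\psi'\,ds+\int_{r_m}^{s_m}e^{-k/2}dW.
\end{align*}
Both stochastic integrals have quadratic variation at most $2(s_m-r_m)\le4/g(r_m)$. Outside an event of probability $4e^{-g(r_m)/C}$, both are at most $\delta_0$ in absolute value.

Suppose that this happens and that $Y_{s_m}\in I_{\delta_0}$. By Lemma \ref{props}$(b)$, $\tilde\psi(s_m,Y_{s_m})\le-1+2\delta_0$. The first identity then gives
\begin{equation}\label{low}
\tilde\psi(r_m,Y_{r_m})+D\le-1+3\delta_0,
\end{equation}
and in particular $D\le3\delta_0$. By the Cauchy--Schwarz inequality, the $ds$-integral in the second identity is at most $\sqrt{2D}$. Since $k(s_m)\ge1$,
\[
Y_{r_m}\ge-e^{-1/2}(\sqrt2+2\delta_0)-\sqrt{6\delta_0}-\delta_0>-1.
\]
Hence $\tilde\psi(r_m,Y_{r_m})\ge-\frac12-\frac12(A-r_m)$, which contradicts \eqref{low} for large $m$. This proves \eqref{rare}.

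Multiply the bound of Lemma \ref{anti}, raised to the power $6/7$, by \eqref{rare}, raised to the power $1/7$. This gives $\PP(Y_{s_m}\in I_\delta)\le C\delta^{3/4}e^{\lambda_m-g(r_m)/C}$. Since $g(r_m)\le m$,
\begin{equation}\label{loss}
\mathrm{II}\le\int_0^{\delta_0}e^{-m\delta}\PP(Y_{s_m}\in I_\delta)\,d\delta+\frac{e^{-m\delta_0}}m\le Cm^{-7/4}e^{\lambda_m-g(r_m)/C}.
\end{equation}
By minimality, $\alpha(\mathrm I-\mathrm{II})\le\cP(g_n)-\cP(g)$. Letting $n\to\infty$ and using \eqref{approx}, \eqref{gain} and \eqref{loss}, we obtain \eqref{key}.

\medskip\noindent{\it Step 4: iteration.}
Since $g$ is nondecreasing and unbounded on a finite interval, we have $\ell(s)=o(g(s))$ as $s\to A$, and $\lambda_m=o(m)$. Call $m$ good if
\[
mT_m\le4\qquad\text{or}\qquad\ell(s_m)-\ell(s_{m/2})\ge2.
\]
In the first case $\lambda_m\le\ell(r_m)+6$, and in the second $g(r_m)\ge m/2$. Thus $\lambda_m=o(g(r_m))$ along good $m$. By \eqref{key}, every large good $m$ satisfies
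\begin{equation}\label{decay}
mT_{2m}\le m^{-1/32},
\end{equation}
and so $2m$ is good as well.

There are arbitrarily large good $m$. Indeed, if the second condition fails for all large $m$, then $s_{2m}-s_m\le2/m$ for all large $m$, and summing gives the first condition. Hence \eqref{decay} holds for all large powers of $2$. It follows that $\sum_j2^jT_{2^j}<\infty$, that is, $\ell(A)<\infty$. This contradiction shows that $c>0$.\qed

\subsection{Proof of Theorem \ref{sign} for $\kappa<0$}

Suppose that $g$ is a minimizer with $\ell(A)<\infty$. Let $\tau<A/2$ be so small that $\int_{A-\tau}^Ag\le1$. Put $s_*=A-\tau$ and $\hat g=g_n+\tau^{-1}\one_{[s_*,A)}$. Write $\psi,\varphi$ for the solutions with coefficient $g_n$, and $\hat\psi,\hat\varphi$ for those with coefficient $\hat g$. All estimates below are uniform in $n$.

We first estimate the gain from the change of starting point. The perturbation decreases $\int_0^Ae^{-\ell}$ by at least $e^{-\ell(A)}\int_0^\tau(1-e^{-r/\tau})dr$. Since $\kappa<0$, this gives $y_{g_n}-y_{\hat g}\ge\tau/C$.

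Let $s_0=\max(A/2,A-1/100)$. By Lemma \ref{props}$(a)$, $\int_{-2}^0\psi'(s_0,y)\,dy\ge1/2$. Differentiating \eqref{pde} shows that $\psi'(s,Y_s)$ has drift $-g_n\psi'/2\le0$ along the $\psi$-diffusion. Comparing with a Gaussian process through \eqref{gir}, as in Lemma \ref{anti}, we get
\[
\psi'(0,y)\ge\E\psi'(s_0,Y_{s_0})\ge1/C\qquad\text{for }|y|\le|\kappa|\sqrt A.
\]
Therefore
\begin{equation}\label{shift}
\psi(0,y_{\hat g})\le\psi(0,y_{g_n})-\tau/C.
\end{equation}

We now show that replacing $\psi$ by $\hat\psi$ costs only $o(\tau)$. At time $s_*$, Lemma \ref{props} gives
\[
\hat\psi-\psi\le(\hat\varphi-\varphi)+\tau e^{-|\hat\varphi+1|/\tau}\le2\tau.
\]
Fix $\delta>0$. We claim that the middle expression is at most $C_\delta\tau^2$ whenever $y$ is at distance at least $\delta$ from $0$ and from $-\sqrt2$. For the exponential term, this follows from $|\hat\varphi-\Theta|\le\tau/2$. For $y\ge\delta$, Lemma \ref{props}$(c)$ with $\tilde g=0$ gives
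\[
\hat\varphi-\varphi\le-\E\Theta(y+\sqrt\tau Z)\le C_\delta\tau^2.
\]

For $y\le-\delta$, note that $f(s,y)=-y^2/2-(A-s)/2$ solves \eqref{pde} for every coefficient, and that $\varphi\ge f$. Run the $\hat\varphi$-diffusion from $Y_{s_*}=y$ until it hits $0$ or until time $A$. By \eqref{drift}, $\hat\varphi-f$ is a submartingale along it. Its final value is at most $\tau/2$ if $Y$ hits $0$, and is zero otherwise. Let $k(s)=\int_{s_*}^s\hat g\le2$. By Lemma \ref{props}$(d)$, up to the hitting time,
\[
e^{k(s)/2}Y_s\le-\delta+4\sqrt\tau+\int_{s_*}^se^{k/2}dW.
\]
By Doob's inequality, $Y$ hits $0$ with probability at most $C\tau/\delta^2$. This proves the claim.

Finally, let $Y$ be the $\hat\psi$-diffusion started at $y_{\hat g}$. By \eqref{drift}, the claim and Lemma \ref{anti},
\[
(\hat\psi-\psi)(0,y_{\hat g})\le\E(\hat\psi-\psi)(s_*,Y_{s_*})\le C\tau\delta^{7/8}+C_\delta\tau^2.
\]
Choose first $\delta$ and then $\tau$ small. Together with \eqref{shift}, this gives $\cP(\hat g)\le\cP(g_n)-\tau/C$. By \eqref{approx}, this contradicts the minimality of $g$ when $n$ is large.\qed

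\section{Proofs of main results}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Along a minimizing sequence, $L(0)$ is bounded away from zero because $S(0)\ge1/L(0)$. It is bounded above by Lemma \ref{basic}$(c)$, since $\inf\cP<0=\alpha\sup U$. Lemma \ref{basic}$(c,d)$ and Fatou's lemma then give a minimizer. For the same reason, $\cP$ has a minimizer on $\cU_k$ whenever $e_k>0$.

Let $\nu=(\gamma,c)$ be any pair with bounded $\gamma$ and $\cP(\nu)<\infty$. Then $c>0$, since otherwise $L(t)\le C(1-t)$ and $S(0)=\infty$. The function $U(y)-y^2/2c$ is discontinuous, and hence not concave. Theorem \ref{lower} gives $\cP(\tilde\nu)<\cP(\nu)$. Thus no minimizer on $\cU$ has bounded $\gamma$. If $\nu\in\cU_k$, then $\tilde\nu\in\cU_{k+1}$, so $e_k>0$ implies $e_k<e_{k+1}$. In particular, $e_k<e$ for all $k$.

To see that $e_k\to e$, take a minimizer $(\gamma,c)$ and nondecreasing step functions $\gamma_n\uparrow\gamma$. Then $\cP(\gamma_n,c+\eta)\to\cP(\gamma,c)$ as first $n\to\infty$ and then $\eta\downarrow0$.
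\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stab}]
Fix a minimizer $\nu=(\gamma,c)$, and let $\Delta=\sqrt{2c}$. Part $(i)$ is Theorem \ref{sign}. For $(ii)$, let $V$ be as in Theorem \ref{edge}. Then
\[
-H_N(w_N)/N+\delta^2\mu_N\bigl([\kappa-\Delta-\delta,\kappa)\bigr)\le GSE_N(V).
\]
By Proposition \ref{formula} and Theorem \ref{edge}, the first term tends to $-e$, and the right side has a limit that is at most $-e+C\delta^{4-2\theta}$. Since $\theta$ can be taken arbitrarily small, $(ii)$ follows.

For $(iii)$, pick $x_0\in I-\kappa$ and a Lipschitz function $\chi$ with $0\le\chi\le\one_{I-\kappa}$ and $\chi(x_0)=1$. Let $V=U-\chi\in\cV$. For $t$ near $1$ we have $x_0\notin[-\sqrt{2L(t)},0]$, so $y=x_0$ is the only maximizer in the definition of $U_{L(t)}(x_0)$. Hence
\[
V_{L(t)}(x_0)<U_{L(t)}(x_0)=U(x_0),
\]
and the left side is nonincreasing in $t$. Since $S(t)\to0$, Lemma \ref{basic}$(b)$ provides $t<1$ such that the continuous nonnegative function $\Psi^U_\nu(t,\cdot)-\Psi^V_\nu(t,\cdot)$ is positive at $x_0$.

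On $[0,t]$, the function $\gamma$ is bounded, and the controls may be taken uniformly bounded. Dynamic programming and \eqref{gir} therefore give $\Psi^V_\nu(0,-\kappa)<\Psi^U_\nu(0,-\kappa)$. Thus $\inf\cP^V<-e$. As $-H_N(w_N)/N-\mu_N(I)\le GSE_N(V)$, part $(iii)$ follows from Proposition \ref{formula}.

If two minimizers had $c<c'$, then $(iii)$ for the first would contradict $(ii)$ for the second. So all minimizers have the same $c$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{temp}]
Otherwise there are $\beta_n\to\infty$ and $(\gamma_n,0)\in\cU_k$ with $\cP_{\beta_n}(\gamma_n)=F_{\beta_n}(U)\to-e$. By \eqref{liminf} in the appendix, $-e\ge-e_k$. This contradicts Theorem \ref{main}.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{basic}]
In $(a)$ and $(b)$ we may assume that $c>0$, and we use controls $(u,v)$ on $[t,1]$.

$(a)$ Substitute $u-x/L(t)$ for $u$ and $v-x/L(t)$ for $v$. The final point no longer depends on $x$, and $\Psi^V_\nu(t,x)+x^2/2L(t)$ becomes a supremum of affine functions. Clearly $V_c+x^2/2c$ is also such a supremum. If $f+x^2/2L$ is convex and $p=f'(x)$, then $f(x+pL)\ge f(x)+p^2L/2$. This gives the Lipschitz bounds.

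$(b)$ By the Cauchy--Schwarz inequality, a total displacement $d$ costs at least $d^2/2L(t)$. Hence
\begin{equation}\label{CS}
\Psi^V_\nu(t,x)\le\E V_{L(t)}(x+B_1-B_t).
\end{equation}
The upper bound follows from $(a)$ and $(1-t)/L(t)\le S(t)$. For the lower bound, fix $a\in\R$, and take $u_r=a-\int_t^rL^{-1}dB$ and $v=u_1$. The final point is $x+aL(t)$, and the expected cost is $a^2L(t)/2+S(t)/2$. It remains to optimize over $a$.

$(c)$ First let $V$ be $K$-Lipschitz. Constant controls and \eqref{CS} show that
\[
|\Psi^V_\nu(t,\cdot)-V_{L(t)}|\le K\sqrt{1-t}\qquad\text{for all }\nu\in\cU.
\]
If $\nu_n\to\nu$, then $V_{L_n(t)}\to V_{L(t)}$ uniformly, and $\gamma_n\to\gamma$ in $L^1[0,t]$ by the concavity of $L_n$. The first claim follows by dynamic programming, letting $n\to\infty$ and then $t\to1$. For the second, use the zero control on $[0,t]$ and the bound $L_n(t)\ge(1-t)L_n(0)$.

For general $V\in\cV$, the function $V^{(\delta)}(x)=\delta^{-1}\int_{x-\delta}^xV$ is Lipschitz, and
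\begin{equation}\label{sand}
V^{(\delta)}-K\delta\le V\le V^{(\delta)}(\cdot+\delta)+K\delta .
\end{equation}
By $(a)$, the values of $\Psi_\nu(0,x)$ for the two outer functions differ by at most
\begin{equation}\label{err}
\delta\bigl(2K+\sqrt{2\omega/L(0)}\bigr).
\end{equation}
Both claims therefore extend to $V$.

$(d)$ The functions $L_n$ are concave, nonincreasing and bounded, and their slopes on $[0,t]$ are at most $L_n(0)/(1-t)$ in absolute value. So a subsequence converges locally uniformly on $[0,1)$ to a function of the same kind. The measures $\gamma_n(dt)$ then converge vaguely on $[0,1)$, and this preserves the property of being supported on at most $k$ points.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{formula}]
The integrand in $\cP^V_\beta$ is nonnegative, and it is at least $1/L(0)-2/\beta$ on $[0,1/2]$. Also $S(0)\geq 1/L(0)$. So in all the infima below we may keep $L(0)$ bounded away from zero. The error \eqref{err} is then uniformly small, and \eqref{sand} extends \eqref{free} from Lipschitz functions to $\cV$.

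Let $\beta_n\to\infty$ and $\gamma_n\le\beta_n$. Suppose that all $(\gamma_n,0)$ lie in $\cU'$, where $\cU'$ is $\cU$ or some $\cU_k$. We claim that
\begin{equation}\label{liminf}
\liminf_{n\to\infty}\cP^V_{\beta_n}(\gamma_n)\ge\inf_{\cU'}\cP^V .
\end{equation}
We may assume that the left side is a finite limit. If $L_n(0)$ is unbounded, this limit is at least $\alpha\sup V=\lim_{c\to\infty}\cP^V(0,c)$ by Lemma \ref{basic}$(c)$. Otherwise \eqref{liminf} follows from Lemma \ref{basic}$(c,d)$ and Fatou's lemma.

Conversely, given $\nu\in\cU$, the concave function $\min(L(t),\beta(1-t))$ corresponds to a pair $(\gamma_\beta,0)$ with $\gamma_\beta\le\beta$. This pair tends to $\nu$ as $\beta\to\infty$, and the integrand in $\cP^V_\beta(\gamma_\beta)$ is at most $1/L$. Hence $\limsup_\beta F_\beta(V)\le\cP^V(\nu)$. Together with \eqref{liminf}, this gives $F_\beta(V)\to\inf\cP^V$.

If $V$ is Lipschitz, then $w\mapsto N^{-1}\sum_iV(G_i\cdot w-\kappa)$ is $C$-Lipschitz with high probability, because the matrix with rows $G_i$ has norm $O(\sqrt N)$. A spherical cap of radius $r<1$ has measure at least $(r/3)^N$. Hence $GSE_N(V)$ differs from the left side of \eqref{free} by at most $Cr+\beta^{-1}\log(3/r)$. Letting $N\to\infty$, $\beta\to\infty$ and $r\to0$ in this order proves the proposition for Lipschitz $V$. The general case follows from \eqref{sand} and \eqref{err}.
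\end{proof}

\end{document}
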